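\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\title[The antipode and isomorphisms in type $A_n$]
{The antipode and the isomorphisms of finite Hopf algebras of type $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}

\newcommand\id{{\operatorname{id}}}
\newcommand\gr{\operatorname{gr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\GL{\operatorname{GL}}
\newcommand\D{\mathcal{D}}
\newcommand\G{\Gamma}
\newcommand\ti{{\tilde{\imath}}}
\newcommand\tj{{\tilde{\jmath}}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\section{Introduction}

In \cite[Theorem 5.1]{AS3} Andruskiewitsch and Schneider gave closed
formulas for the isomorphisms between the pointed Hopf algebras
$u(\D,\mu)$ of type $A_n$. The difficulty lies with the isomorphisms
that reverse the Dynkin diagram. They send root vectors to ``reverse
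root vectors'', whose $N$-th powers are not given by the defining
relations. In \cite{AS3} these powers are expanded in the PBW-basis by
means of a family of projections onto skew-polynomial rings, and the
result is identified by rearranging nested sums.

In this paper we give a proof which needs neither computation. The
antipode sends each root vector to the reverse root vector, up to a
scalar and a group element. Hence the missing powers are obtained by
applying the antipode to the defining relations. What remains is to
take the inverse transpose of one matrix equation.

\medskip

We first recall the Hopf algebras. As in \cite{AS1,AS2}, the field $k$
is algebraically closed of characteristic zero. Let $n\geq2$. A
{\em datum} $\D$ of type $A_n$ consists of a finite abelian group $\G$,
elements $g_1,\dots,g_n\in\G$ and characters $\chi_1,\dots,\chi_n$ of
$\G$ such that the scalars $q_{ij}=\chi_j(g_i)$ satisfy
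\begin{equation}\label{cartan}
q_{ii}=q,\qquad q_{ij}q_{ji}=
\begin{cases}q^{-1},&\text{if }|i-j|=1,\\ 1,&\text{if }|i-j|>1.\end{cases}
\end{equation}
Here, as in \cite{AS3}, $q$ is a root of unity of odd order $N>1$. Put
$$\kappa=(q-1)^N,\qquad g_{ij}=\prod_{i\leq l<j}g_l,\qquad
\chi_{ij}=\prod_{i\leq l<j}\chi_l\qquad(1\leq i\leq j\leq n+1).$$
Let $k^{\Phi^+}$ be the set of families of scalars
$\mu=(\mu_{ij})_{1\leq i<j\leq n+1}$. One calls $\mu$ a {\em family of
root vector parameters} for $\D$ if
\begin{alignat*}{2}
&\textup{(R1)}\quad&&\mu_{ij}=0\text{ whenever }g_{ij}^N=1,\\
&\textup{(R2)}&&\mu_{ij}=0\text{ whenever }\chi_{ij}^N\neq1.
\end{alignat*}
Every $\mu\in k^{\Phi^+}$ determines elements
$u_{ij}(\mu)=u^{\D}_{ij}(\mu)$ of $k[\G]$ by\footnote{This is the
recursive definition of \cite[Section 2.2]{AS3}. In the closed formula
preceding it there, the exponent $N(r-1)$ should read $N(r-2)$, as it
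does in \cite[Section 4]{AS3}.}
\begin{equation}\label{defu}
u_{ij}(\mu)=\mu_{ij}(1-g_{ij}^N)+\kappa\sum_{i<p<j}\mu_{ip}u_{pj}(\mu).
\end{equation}

Grade the free algebra on $x_1,\dots,x_n$ by the number of occurrences
of each letter. For homogeneous $x,y$ let $[x,y]_c=xy-q_{x,y}\,yx$,
where $q_{x,y}$ is multiplicative in both arguments and
$q_{x_i,x_j}=q_{ij}$. The {\em root vectors} $x_{ij}$ and the {\em
reverse root vectors} $x_{ji}$, $1\leq i<j\leq n+1$, are defined by
$x_{i,i+1}=x_{i+1,i}=x_i$ and
\begin{equation}\label{defroot}
x_{ij}=[x_i,x_{i+1,j}]_c,\qquad x_{ji}=[x_{j-1},x_{j-1,i}]_c
\qquad\text{if }j-i\geq2.
\end{equation}
For a family $\mu$ of root vector parameters, $u(\D,\mu)$ is the algebra
generated by the group $\G$ and by $x_1,\dots,x_n$, subject to
\begin{align*}
&\text{({\em Group action})}&&gx_ig^{-1}=\chi_i(g)x_i&&\text{for }g\in\G,\\
&\text{({\em Serre relations})}&&[x_i,x_j]_c=0&&\text{for }|i-j|>1,\\
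&&&[x_i,[x_i,x_j]_c]_c=0&&\text{for }|i-j|=1,\\
&\text{({\em Root vector relations})}&&x_{ij}^N=u_{ij}(\mu)&&\text{for }i<j.
\end{align*}
Its comultiplication is $\Delta(g)=g\otimes g$,
$\Delta(x_i)=g_i\otimes x_i+x_i\otimes1$.

\medskip

The isomorphisms are determined in Theorem \ref{main}. The proof has two
steps. In Theorem \ref{reverse} we show that the $N$-th powers of the
reverse root vectors are, up to scalars, the entries of the inverse of
the unitriangular matrix with entries $\kappa u_{ij}(\mu)$. In Theorem
\ref{action} we deduce how the diagram automorphism acts on the
parameters. The only result we quote is Theorem \ref{lifting}, which
says that $u(\D,\mu)$ is a Hopf algebra of the expected size. We use no
statement of \cite{AS3}, nor the isomorphism theorem
\cite[Theorem 7.2]{AS2} on which \cite{AS3} relies.

The statement of \cite[Theorem 5.1]{AS3} needs a correction in one case.
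If $n=2$, $N=3$, $g_1=g_2$, $\chi_1=\chi_2$ and $\mu_{12}\mu_{23}=0$,
there are more isomorphisms than it lists. We prove the statement in all
other cases, and complete the list in this one.

The ingredients have antecedents. It is standard that the antipode of a
braided Hopf algebra reverses products up to the braiding, see
\cite{HS}; Lemma \ref{antipode} is an instance of this. The description
of liftings by conjugating a diagonal matrix with a unipotent one is due
to Bagio, Garc\'ia and M\'arquez, who recover in this way the liftings of
type $A$ with Drinfeld-Jimbo braiding \cite[Theorem 4.2]{BGM}. Equation
\eqref{commutator} is a form of their description, which we read off
from \eqref{defu}. The reduction in Lemma \ref{reduction} follows the
idea of \cite[Theorem 7.2]{AS2}; for versions covering more general
liftings see \cite[Theorem 3.9]{AAG} and \cite[Section 5]{AG}. Our
contribution is the derivation of the closed formulas from the antipode.
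We know of no earlier proof of these formulas other than the one in
\cite{AS3}.

\section{The Hopf algebras $u(\D,\mu)$}

\subsection{Root vectors}

Expanding the brackets gives
$$[[x,y]_c,z]_c-[x,[y,z]_c]_c=q_{y,z}\,[x,z]_c\,y-q_{x,y}\,y\,[x,z]_c.$$
For $j-i\geq3$ take $x=x_i$, $y=x_{i+1,j-1}$, $z=x_{j-1}$. Then
$[x,z]_c=0$ is a Serre relation, and by induction on $j-i$ we have in
$u(\D,\mu)$
\begin{equation}\label{rebracket}
x_{ij}=[x_{i,j-1},x_{j-1}]_c\quad\text{for all }j-i\geq2.
\end{equation}

\subsection{Parameter matrices and normalization}

We work with square matrices of size $n+1$ over the commutative ring
$k[\G]$. Regard $\mu\in k^{\Phi^+}$ and $u(\mu)=(u_{ij}(\mu))$ as strictly
upper triangular matrices, and let
\begin{gather*}
P=P(\mu)=1-\kappa\mu,\qquad U=U^{\D}(\mu)=1+\kappa u^{\D}(\mu),\\
H=H^{\D}=\diag(h_1,\dots,h_{n+1}),\quad\text{where }h_i=g_{i,n+1}^N.
\end{gather*}
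Since $h_ih_j^{-1}=g_{ij}^N$ for $i\leq j$, the recursion \eqref{defu}
says that $Pu(\mu)=\mu-H\mu H^{-1}$. Hence $PU=HPH^{-1}$, that is,
\begin{equation}\label{commutator}
U=P^{-1}HPH^{-1}.
\end{equation}

Let $B$ be the set of upper triangular matrices $X$ with invertible
diagonal entries such that $X_{ij}=0$ whenever $\chi_{ij}^N\neq1$. This
vanishing condition is preserved by sums and products, since
$\chi_{ij}=\chi_{ip}\chi_{pj}$. By the geometric series it is then
preserved by inverses, so $B$ is a group. If $\mu$ satisfies (R2), then
$P$ and $H$ lie in $B$, and so does $U$.

\begin{Lem}\label{normalization}
For every $\mu\in k^{\Phi^+}$ there is a unique $\nu\in k^{\Phi^+}$ which
satisfies \textup{(R1)} and $u(\nu)=u(\mu)$. If $\mu$ satisfies
\textup{(R2)}, so does $\nu$.
\end{Lem}

\begin{proof}
For a matrix $X$ over $k$, let $X_0$ be obtained by setting the entries
$X_{ij}$ with $h_i\neq h_j$ equal to zero. Then $X$ commutes with $H$ if
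and only if $X=X_0$, and (R1) for $\nu$ means $P(\nu)_0=1$.

To give $\nu$ is to give a unitriangular matrix $Z$ over $k$, via
$P(\nu)=ZP$. By \eqref{commutator}, $u(\nu)=u(\mu)$ if and only if $Z$
commutes with $H$, and in that case $(ZP)_0=ZP_0$. Thus $Z=P_0^{-1}$,
which does commute with $H$, is the unique solution. If $P\in B$, then
$P_0\in B$ and $P_0^{-1}P\in B$.
\end{proof}

The family $\nu=\nu^{\D}(\mu)$ is the {\em normalization} of $\mu$
introduced in \cite[Lemma 2.2]{AS3}.

For $s\in(k^\times)^n$ let $s_{ij}=\prod_{i\leq l<j}s_l$ and
$s^N\cdot\mu=(s_{ij}^N\mu_{ij})$. Since $s_{ij}=s_{ip}s_{pj}$, it follows
from \eqref{defu} that
\begin{equation}\label{scaling}
u_{ij}(s^N\cdot\mu)=s_{ij}^Nu_{ij}(\mu).
\end{equation}

\subsection{Skew-primitive elements and isomorphisms}

The Hopf algebra $u(\D,\mu)$ is a lifting of the Nichols algebra of
$V=kx_1\oplus\dots\oplus kx_n$, that is,
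$\gr u(\D,\mu)\cong\mathfrak B(V)\#k[\G]$. See \cite[Section 6]{AS1}, and
\cite[Section 1.2]{AAG} for an account which includes $N=3$. We use this
fact in the following form.

\begin{Thm}[\cite{AS1,AAG}]\label{lifting}
If $\mu$ is a family of root vector parameters for $\D$, then
$A=u(\D,\mu)$ is a pointed Hopf algebra of dimension
$N^{n(n+1)/2}|\G|$ with group of group-like elements $\G$. The elements
$g$ and $x_lg$, where $g\in\G$ and $1\leq l\leq n$, form a basis of the
term $A_1$ of its coradical filtration.
\end{Thm}

The automorphisms of the Dynkin diagram are $\id$ and $\sigma$, where
$\sigma(i)=n+1-i$. For $\rho\in\{\id,\sigma\}$ let $\D^\rho$ be the datum
with group $\G$, elements $g_{\rho(i)}$ and characters $\chi_{\rho(i)}$.
We write
$$\ti=n+2-i,\qquad x^{\id}_{ij}=x_{ij},\qquad x^{\sigma}_{ij}=x_{\ti\,\tj}
\qquad(i<j).$$
Let $\D'$ be a second datum of type $A_n$; everything attached to it
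carries a prime. An isomorphism $\varphi:\D'\xrightarrow{\cong}\D$ is a
group isomorphism $\G'\to\G$ with $\varphi(g'_i)=g_i$ and
$\chi'_i=\chi_i\varphi$ for all $i$. Isomorphic data have the same
$q_{ij}$, hence the same $q$ and $N$.

We call $\D$ {\em exceptional} if $n=2$, $g_1=g_2$ and $\chi_1=\chi_2$.
Then $q^2=q^{-1}$, so $N=3$. We call a Hopf algebra isomorphism
$F:u(\D',\mu')\to u(\D,\mu)$ {\em monomial} if each $F(x'_i)$ is a scalar
multiple of some $x_l$.

\begin{Lem}\label{reduction}
Let $\mu,\mu'$ be families of root vector parameters for $\D,\D'$.
\begin{enumerate}
\item If $\D$ is not exceptional, every Hopf algebra isomorphism from
$u(\D',\mu')$ to $u(\D,\mu)$ is monomial.
\item The monomial isomorphisms are exactly the maps
$x'_i\mapsto s_ix_{\rho(i)}$, $g\mapsto\varphi(g)$, where
$\rho\in\{\id,\sigma\}$, $\varphi:\D'\xrightarrow{\cong}\D^\rho$,
$s\in(k^\times)^n$, and
\begin{equation}\label{condition}
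u_{ij}^{\D^\rho}(\mu')=s_{ij}^N(x^\rho_{ij})^N
\quad\text{in }u(\D,\mu)\text{ for all }i<j.
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
An isomorphism $F$ restricts to a group isomorphism $\varphi:\G'\to\G$.
The element $y=F(x'_i)$ lies in $A_1$, and $\G$ acts on it by conjugation
through the character $\chi'_i\varphi^{-1}\neq1$. By Theorem
\ref{lifting}, $y$ is a linear combination of elements $x_lg$ with
$\chi_l=\chi'_i\varphi^{-1}$. Comparing
$\Delta(x_lg)=g_lg\otimes x_lg+x_lg\otimes g$ with
$\Delta(y)=\varphi(g'_i)\otimes y+y\otimes1$, we get
\begin{equation}\label{span}
F(x'_i)\in\operatorname{span}\{x_l\mid g_l=\varphi(g'_i),\
\chi_l\varphi=\chi'_i\}.
\end{equation}

(1) Suppose $(g_l,\chi_l)=(g_m,\chi_m)$ with $l\neq m$. Then
$q_{lm}q_{ml}=q^2\neq1$, so $l$ and $m$ are adjacent. Moreover
$q_{lp}q_{pl}=q_{mp}q_{pm}$ for all $p$, so no third vertex is adjacent to
just one of them. Hence $n=2$ and $\D$ is exceptional. Thus (1) follows
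from \eqref{span}.

(2) If $F$ is monomial, then $F(x'_i)=s_ix_{\rho(i)}$ with $s_i\neq0$ and
$\rho$ a permutation. By \eqref{span}, $\varphi(g'_i)=g_{\rho(i)}$ and
$\chi'_i=\chi_{\rho(i)}\varphi$. Hence $q'_{ij}=q_{\rho(i)\rho(j)}$, so
$\rho$ preserves adjacency and is $\id$ or $\sigma$.

Now take any $\rho,\varphi,s$ as in (2), without assuming
\eqref{condition}. The substitution respects braided commutators, the
group action and the Serre relations. It sends $x'_{ij}$ to
$s_{ij}x^\rho_{ij}$, by \eqref{defroot} and since $\sigma(i)=\ti-1$, and
it sends $u^{\D'}_{ij}(\mu')$ to $u^{\D^\rho}_{ij}(\mu')$. So it defines
an algebra map if and only if \eqref{condition} holds. This map commutes
with $\Delta$ on the generators and is surjective. It is bijective
because the dimensions agree.
\end{proof}

\section{The antipode and the reverse root vectors}

In this section and the next, $\mu$ is a family of root vector parameters
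for $\D$. We compute in $u(\D,\mu)$ and denote its antipode by $S$. Let
$$\tau_{ij}=\prod_{i\leq a<b<j}q_{ba}^N\qquad(1\leq i\leq j\leq n+1).$$

\begin{Thm}\label{reverse}
For all $1\leq i<j\leq n+1$,
$$\kappa\,x_{ji}^N=(-1)^{j-i}\tau_{ij}\,(U^{-1})_{ij}.$$
\end{Thm}

The proof rests on the following lemma.

\begin{Lem}\label{antipode}
For all $1\leq i<j\leq n+1$,
$$S(x_{ij})=(-1)^{j-i}\Big(\prod_{i\leq a<b<j}q_{ab}\Big)\,g_{ij}^{-1}x_{ji}.$$
\end{Lem}

\begin{proof}
For $j=i+1$ this is $S(x_i)=-g_i^{-1}x_i$. Let $j-i\geq2$ and put
$l=j-1$, $\alpha=\chi_l(g_{il})$, $\beta=\chi_{il}(g_l)$. By
\eqref{rebracket} and \eqref{defroot},
$$x_{ij}=x_{il}x_l-\alpha x_lx_{il},\qquad x_{ji}=x_lx_{li}-\beta x_{li}x_l.$$
By induction $S(x_{il})=\gamma g_{il}^{-1}x_{li}$, where $\gamma$ is the
scalar in the statement for $(i,l)$. Therefore
\begin{align*}
S(x_{ij})&=-\gamma\big(g_l^{-1}x_l\,g_{il}^{-1}x_{li}
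-\alpha\,g_{il}^{-1}x_{li}\,g_l^{-1}x_l\big)\\
&=-\gamma\alpha\,g_{ij}^{-1}(x_lx_{li}-\beta x_{li}x_l)
=-\gamma\alpha\,g_{ij}^{-1}x_{ji}.
\end{align*}
This is the claim, since $\alpha=\prod_{i\leq a<l}q_{al}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reverse}]
By \eqref{cartan}, $\chi_{ij}(g_{ij})=q$ and $q_{ab}^N=q_{ba}^{-N}$. As
$N$ is odd,
$$(g_{ij}^{-1}x_{ji})^N=q^{N(N-1)/2}g_{ij}^{-N}x_{ji}^N=g_{ij}^{-N}x_{ji}^N.$$
Applying $S$ to the relation $x_{ij}^N=u_{ij}(\mu)$ and using Lemma
\ref{antipode}, we thus obtain
\begin{equation}\label{key}
x_{ji}^N=(-1)^{j-i}\tau_{ij}\,g_{ij}^N\,S(u_{ij}(\mu)).
\end{equation}
On $k[\G]$ the antipode is an algebra automorphism. Applied entrywise, it
fixes $P$ and inverts $H$. Hence by \eqref{commutator}
$$H\,S(U)\,H^{-1}=HP^{-1}H^{-1}P=U^{-1}.$$
The $(i,j)$-entry of this equation is
$\kappa g_{ij}^NS(u_{ij}(\mu))=(U^{-1})_{ij}$, and the theorem follows
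from \eqref{key}.
\end{proof}

\section{The diagram automorphism and the parameter matrices}

Following \cite{AS3}, define $\sigma^{\D}(\mu)\in k^{\Phi^+}$ by
\begin{equation}\label{defsigma}
\sigma^{\D}_{ij}(\mu)=(-1)^{j-i+1}\tau_{\tj\,\ti}
\sum_{\tj=l_1<\dots<l_r=\ti}\kappa^{r-2}\mu_{l_1l_2}\cdots\mu_{l_{r-1}l_r},
\end{equation}
where the sum runs over the sequences of all lengths $r\geq2$.

\begin{Thm}\label{action}
The family $\sigma^{\D}(\mu)$ satisfies \textup{(R2)} for $\D^\sigma$, and
$$x_{\ti\,\tj}^N=u^{\D^\sigma}_{ij}(\sigma^{\D}(\mu))
\quad\text{for all }1\leq i<j\leq n+1.$$
\end{Thm}

\begin{proof}
Let $t_i=(-1)^i\tau_{i,n+1}$. For $X\in\GL_{n+1}(k[\G])$ define
$\Theta(X)$ by
$$\Theta(X)_{ij}=t_{\tj}\,t_{\ti}^{-1}\,(X^{-1})_{\tj\,\ti}.$$
The map $\Theta$ is the inverse transpose followed by conjugation with an
antidiagonal matrix, so it is a group automorphism. It preserves upper
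triangular matrices.

For $i\leq j$, splitting the product that defines $\tau_{i,n+1}$ gives
$\tau_{i,n+1}=\tau_{ij}\,\tau_{j,n+1}\,\chi_{ij}^N(g_{j,n+1})$. Hence
$t_it_j^{-1}=(-1)^{j-i}\tau_{ij}$ whenever $\chi_{ij}^N=1$. Since $B$ is
closed under inverses, it follows that
\begin{equation}\label{theta}
\Theta(X)_{ij}=(-1)^{j-i}\tau_{\tj\,\ti}\,(X^{-1})_{\tj\,\ti}
\quad\text{for all }X\in B,\ i\leq j.
\end{equation}
We evaluate \eqref{theta} on $P,H,U\in B$.
\begin{itemize}
\item Since $P^{-1}=\sum_{m\geq0}\kappa^m\mu^m$, definition
\eqref{defsigma} says precisely that $\Theta(P)=P(\sigma^{\D}(\mu))$.
\item The $i$-th diagonal entry of $H^{\D^\sigma}$ is
$g_{1,\ti}^N=h_1h_{\ti}^{-1}$, and therefore
$\Theta(H)=h_1^{-1}H^{\D^\sigma}$.
\item By Theorem \ref{reverse}, $\Theta(U)_{ij}=\kappa\,x_{\ti\,\tj}^N$
for $i<j$.
\end{itemize}
Now apply $\Theta$ to \eqref{commutator}. The central factor $h_1^{-1}$
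cancels, and \eqref{commutator} for $\D^\sigma$ gives
$\Theta(U)=U^{\D^\sigma}(\sigma^{\D}(\mu))$. Comparing entries proves the
formula.

Finally, (R2) for $\D^\sigma$ requires $\Theta(P)_{ij}=0$ whenever
$\chi_{\tj\,\ti}^N\neq1$. This holds because $P^{-1}\in B$.
\end{proof}

\section{The isomorphism theorem}

One more kind of map is needed when $\D$ is exceptional. In that case let
$\{l,m\}=\{1,2\}$, assume $\mu_{l,l+1}=0$, and let $\lambda\in k$. We call
the substitution
$$x_m\mapsto x_m+\lambda x_l,\qquad x_l\mapsto x_l,\qquad
g\mapsto g\quad(g\in\G)$$
a {\em shear} of $u(\D,\mu)$. There are no shears if
$\mu_{12}\mu_{23}\neq0$.

\begin{Thm}\label{main}
Let $\D,\D'$ be data of type $A_n$ with families of root vector
parameters $\mu,\mu'$. The following maps are Hopf algebra isomorphisms
$u(\D',\mu')\to u(\D,\mu)$, where $s\in(k^\times)^n$:
\begin{enumerate}
\item[(I)] $x'_i\mapsto s_ix_i$, $g\mapsto\varphi(g)$, where
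$$\varphi:\D'\xrightarrow{\cong}\D\quad\text{and}\quad\mu'=s^N\cdot\mu;$$
\item[(II)] $x'_i\mapsto s_ix_{\sigma(i)}$, $g\mapsto\varphi(g)$, where
$$\varphi:\D'\xrightarrow{\cong}\D^\sigma\quad\text{and}\quad
\mu'=s^N\cdot\nu^{\D^\sigma}(\sigma^{\D}(\mu)).$$
\end{enumerate}
There are no others, unless $\D$ is exceptional and $\mu_{12}\mu_{23}=0$.
In that case the isomorphisms are exactly the maps \textup{(I)} and
\textup{(II)} followed by at most two shears.
\end{Thm}

\begin{proof}
Put $\mu^{\id}=\mu$ and $\mu^\sigma=\nu^{\D^\sigma}(\sigma^{\D}(\mu))$.
Then $(x_{ij}^\rho)^N=u_{ij}^{\D^\rho}(\mu^\rho)$. For $\rho=\id$ this is
a defining relation, and for $\rho=\sigma$ it is Theorem \ref{action}.
Let $\rho,\varphi,s$ be as in Lemma \ref{reduction} (2). By
\eqref{scaling}, condition \eqref{condition} reads
$$u^{\D^\rho}(\mu')=u^{\D^\rho}(s^N\cdot\mu^\rho).$$
Both $\mu'$ and $s^N\cdot\mu^\rho$ satisfy (R1) for $\D^\rho$, the former
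because $\D'\cong\D^\rho$. By Lemma \ref{normalization} the condition is
equivalent to $\mu'=s^N\cdot\mu^\rho$. Hence (I) and (II) are exactly the
monomial isomorphisms. The theorem now follows from Lemma \ref{reduction}
(1) if $\D$ is not exceptional, and from the next lemma if it is.
\end{proof}

\begin{Lem}\label{shear}
Let $\D$ be exceptional. Every shear is a Hopf algebra automorphism of
$u(\D,\mu)$ whose inverse is a shear. Every isomorphism
$F:u(\D',\mu')\to u(\D,\mu)$ becomes monomial after composition with at
most two shears.
\end{Lem}

\begin{proof}
All $q_{ij}$ equal $q$, and $1+q+q^2=0$. So the Serre relations are
$r(x_1,x_2)=r(x_2,x_1)=0$, where $r(x,y)=x^2y+xyx+yx^2$. As in the
Clifford algebra of a diagonal cubic form, they give
\begin{equation}\label{cube}
(ax_1+bx_2)^3=a^3x_1^3+b^3x_2^3\quad\text{for all }a,b\in k.
\end{equation}
Let $y_i=a_ix_1+b_ix_2$, $i=1,2$, where
$M=\left(\begin{smallmatrix}a_1&b_1\\a_2&b_2\end{smallmatrix}\right)$ is
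invertible. For $\{i,j\}=\{1,2\}$, the coefficient of $t$ in
$(y_i+ty_j)^3$ is, by \eqref{cube},
$$r(y_i,y_j)=3\,(a_i\cdot a_1a_2x_1^3+b_i\cdot b_1b_2x_2^3).$$
Since $M$ is invertible, both elements vanish if and only if
$a_1a_2x_1^3=b_1b_2x_2^3=0$. By (R1), $x_l^3=\mu_{l,l+1}(1-g_l^3)$ is zero
only if $\mu_{l,l+1}=0$. Hence $y_1,y_2$ satisfy the Serre relations if
and only if
\begin{equation}\label{columns}
a_1a_2\,\mu_{12}=b_1b_2\,\mu_{23}=0.
\end{equation}

Consider a shear, so that $x_l^3=0$. It respects the group action. By
\eqref{columns} and \eqref{cube} it respects the Serre relations and the
relations for $x_1^3$ and $x_2^3$. It sends $x_{13}=x_1x_2-qx_2x_1$ to
$x_{13}+\lambda(1-q)x_l^2$. The Serre relations can be written as
$x_1x_{13}=q^2x_{13}x_1$ and $x_{13}x_2=q^2x_2x_{13}$, so $x_{13}$ and
$x_l^2$ commute up to a primitive cube root of unity. By the $q$-binomial
formula,
$$(x_{13}+\lambda(1-q)x_l^2)^3=x_{13}^3+\lambda^3(1-q)^3x_l^6=x_{13}^3.$$
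Thus the shear is an algebra map. It commutes with $\Delta$ because
$g_1=g_2$, and the shear with parameter $-\lambda$ is its inverse.

Now let $F$ be an isomorphism. By \eqref{span}, the elements
$y_i=F(x'_i)$ have the above form and all $q'_{ij}$ equal $q$. Hence
\eqref{columns} holds. If column $l$ of $M$ has two non-zero entries, then
$\mu_{l,l+1}=0$, and we may compose $F$ with the shears
$x_m\mapsto x_m+\lambda x_l$. This adds $\lambda$ times column $m$ to
column $l$ and leaves column $m$ unchanged. For a suitable $\lambda$ it
produces a zero in column $l$. After doing this, if necessary, for $l=1$
and then for $l=2$, the invertible matrix $M$ has a zero in each column,
and the isomorphism is monomial.
\end{proof}

Shears do occur. Let $\G$ be cyclic of order $3$ with generator
$g_1=g_2$, let $\chi_1=\chi_2$ be a non-trivial character, and let
$\mu=0$. Then $x_1\mapsto x_1+x_2$, $x_2\mapsto x_2$, $g\mapsto g$ is an
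automorphism of $u(\D,0)$ which is neither of type (I) nor of type (II).
So the exception in Theorem \ref{main} cannot be removed. It does not
affect the isomorphism classes, since shears are automorphisms.

\begin{Cor}
Let $\D,\D'$ be data of type $A_n$, exceptional or not, with families of
root vector parameters $\mu,\mu'$. Then $u(\D',\mu')\cong u(\D,\mu)$ as
Hopf algebras if and only if one of the following holds for some
$s\in(k^\times)^n$:
\begin{enumerate}
\item $\D'\cong\D$ and $\mu'=s^N\cdot\mu$;
\item $\D'\cong\D^\sigma$ and
$\mu'=s^N\cdot\nu^{\D^\sigma}(\sigma^{\D}(\mu))$.\qed
\end{enumerate}
\end{Cor}

\end{document}
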